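\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\p{\mathbf{p}}
\def\q{\mathbf{q}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\F{\mathcal{F}}
\def\U{\mathcal{U}}
\def\N{\mathcal{N}}
\def\M{\mathcal{M}}
\def\re{\operatorname{Re}}

\begin{document}

\title[Dynamics of spike clusters]{Formation and universal dynamics of spike clusters for the precursor Gierer-Meinhardt system in $\mathbb{R}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the motion of spikes for the classical Gierer-Meinhardt system with a precursor, in any smooth bounded planar domain, as the activator diffusivity tends to zero. For any number of spikes we construct an attracting invariant manifold and prove the law of motion on it, to all orders in the logarithmic small parameter. We deduce that spikes released in the basin of a nondegenerate minimum of the precursor assemble into a cluster which lasts for all time.

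Our main result is that a stable cluster need not come to rest, and that its long-time behaviour can be prescribed. Every flow on every closed manifold occurs, up to an arbitrarily small $C^1$ perturbation, as the motion of an attracting spike cluster. Only the precursor is adjusted, and it can be taken arbitrarily $C^2$-close to a constant. In particular clusters can move on strange attractors, and three spikes suffice for a stable oscillation. The reason is that a precursor makes the forces between spikes slightly non-reciprocal.
\end{abstract}

\maketitle

\section{Introduction}

Turing \cite{t} proposed that reacting and diffusing chemicals can create a spatial pattern where there was none. In an embryo, however, a new pattern is usually laid over an older one. Gierer and Meinhardt \cite{gm} accounted for this by a \emph{precursor}, a coefficient which depends on position. We consider their system in the form
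\begin{equation}\label{gm}
\begin{cases}
A_t=\e^2\Delta A-\mu(x)A+\dfrac{A^2}{H}&\text{in }\Omega,\\[2mm]
\tau H_t=D\Delta H-H+A^2&\text{in }\Omega,\\[1mm]
\partial_nA=\partial_nH=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^2$ is a smooth bounded domain, $\mu>0$ is the precursor, $D>0$ and $\tau\ge0$ are fixed, and $\e\to0$. In this limit the activator $A$ concentrates in spikes of width $\e$.

Steady spike patterns and their linear stability are well understood in many cases; see \cite{w,ww1} and the book \cite{book}. Spikes repel each other and drift towards minima of $\mu$, and the two effects can balance in a \emph{cluster}. For small $D$, Wei and Winter \cite{ww2} found linearly stable clusters in one dimension. Wei, Winter and Yang \cite{wwy} found linearly stable polygonal clusters of up to six spikes in a disc with a radial precursor. Kolokolnikov and Wei \cite{kwei} described large hexagonal clusters by formal asymptotics. A precursor can also stabilise patterns which are unstable without it \cite{kpw}.

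Much less has been proved about the motion of spikes. In the plane, laws of motion were derived formally in \cite{wmhgm,kw,kwei}. Rigorous results cover a single spike \cite{ck1,ck2}, spikes which interact through exponentially small tails \cite{ew}, and a regularised model in one dimension \cite{dkp}. We know of no proof for several planar spikes coupled through an inhibitor of finite range.

In \cite{wwy} the system \eqref{gm} is put forward as a minimal model of how information kept from one stage of development determines the next. This raises two questions. Do clusters actually form under the evolution? And how much can a precursor dictate? At leading order the spikes follow a gradient flow, which suggests that the precursor can only select where they stop. We show that clusters do form, but that this suggestion is false: a precursor can dictate any finite-dimensional dynamics.

\medskip

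We need some notation. After dividing $x$ and $\e$ by $\sqrt D$ we may, and do, assume $D=1$. Let $w$ be the positive radial decaying solution of $\Delta w-w+w^2=0$ in $\R^2$, and put
\[
w_\mu(y)=w(\sqrt\mu\,y),\qquad m=\int_{\R^2}w^2,\qquad \nu=\frac1{\log(1/\e)},\qquad \xi=\frac{2\pi\nu}{m\e^2}.
\]
Let $G$ be the Neumann Green function defined by $(1-\Delta)G(\cdot,x')=2\pi\delta_{x'}$. With the modified Bessel function $I_0$ we have
\begin{equation}\label{green}
G(x,x')=-I_0(|x-x'|)\log|x-x'|+R(x,x'),\qquad R\in C^\infty(\Omega\times\Omega).
\end{equation}
For distinct points $\p=(p_1,\dots,p_k)$ we write $\mu_i=\mu(p_i)$, $G_{ij}=G(p_i,p_j)$ for $i\ne j$, and $G_{ii}=R(p_i,p_i)$. The symbols $\nabla_1G_{ij}$ and $\nabla_2G_{ij}$ denote the gradients of $G$, or of $R$ if $i=j$, in the first and second argument.

We describe a state $(A,H)$ by the pair $(a,h)$, where
\[
A=\xi a,\qquad H=\xi\,(T[a]+h),\qquad T[a]=\xi(1-\Delta)^{-1}a^2 .
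\]
The phase space is $\X=H^1(\Omega)\times\operatorname{Dom}(1-\Delta)^{3/4}$. The first factor carries the norm $\|a\|_1^2=\int_\Omega(|\nabla a|^2+\e^{-2}a^2)$, in which a spike has size of order one. If $\tau=0$, then $h=0$ and the second factor is omitted throughout.

The precursor may depend on $\e$. We call it \emph{tame} if $0<\mu_-\le\mu\le\mu_+$ and $\|\mu\|_{C^r(\overline\Omega)}\le C_r\nu^{-C_r}$ for every $r$, with constants independent of $\e$. Any fixed smooth positive function is tame.

Our first theorem is the law of motion.

\begin{theorem}\label{th1}
Fix integers $k,N\ge1$, a compact set $K\subset\Omega$ and a tame precursor, and let
\[
Q=\{\p\in K^k:\ |p_i-p_j|\ge\nu^N\text{ for }i\neq j\}.
\]
There are constants $C,c,N_0>0$ such that for small $\e$ there exist a $C^1$ immersion $\Theta$ into $\X$ and a $C^1$ vector field $F$, both defined near $Q$, with the following properties.
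\begin{enumerate}
\item[(i)] $\Theta(\p)=\big(\sum_iw_{\mu_i}(\frac{x-p_i}\e),0\big)+o(1)$ in $\X$, uniformly on $Q$.
\item[(ii)] If $\dot\p=F(\p)$ and $\p(t)\in Q$, then $\Theta(\p(t))$ solves \eqref{gm}.
\item[(iii)] Let an initial state have distance $\delta\le\nu^{N_0}$ from $\Theta(\p^0)$, where $\p^0\in Q$. Then $\dot\p=F(\p)$ has a solution with $|\p(0)-\p^0|\le C\e\delta$ such that, as long as $\p(t)\in Q$, the solution of \eqref{gm} exists and has distance at most $C\delta e^{-ct}$ from $\Theta(\p(t))$.
\item[(iv)] Up to an error $O(\e^3\nu^{-C})$ in $C^1(Q)$, the field $F$ equals $V^0$, where
\begin{equation}\label{law}
V^0_i=-2\e^2\Big[\alpha(\mu_i,e_i)\frac{\nabla\mu(p_i)}{\mu_i}+\nu\beta(\mu_i,e_i)\sum_{j=1}^kS_j\nabla_1G_{ij}\Big],
\end{equation}
and $(e_i)$ is the unique small solution of
\begin{equation}\label{mass}
e_i=\nu\sum_{j=1}^kG_{ij}S_j,\qquad S_i=s(\mu_i,e_i).
\end{equation}
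\end{enumerate}
The functions $\alpha,\beta,s$ are smooth on a fixed rectangle $[\mu_-,\mu_+]\times[-e_0,e_0]$ and depend on $\e$, but not on the precursor. As $\e\to0$ they converge with all derivatives:
\begin{equation}\label{limits}
\alpha\to1,\qquad\beta\to\frac1{b_*},\qquad s\to\mu b_*^2,\qquad\text{where } b_*(\mu,e)=\frac{1+\sqrt{1-4\mu e}}{2\mu}.
\end{equation}
\end{theorem}

Here $S_i$ is the mass of the $i$th spike and $e_i$ is the inhibitor background which it feels. The next theorem shows that clusters assemble by themselves, for every $k$ and without any symmetry.

\begin{theorem}\label{th2}
Let $\mu$ be smooth and independent of $\e$, with a nondegenerate local minimum at $x_0\in\Omega$. Let $p_1^0,\dots,p_k^0$, $k\ge2$, be distinct points whose trajectories under $\dot x=-\nabla\mu$ stay in $\Omega$ and tend to $x_0$. Then there are $K$ and $N$ such that, for small $\e$, every solution of \eqref{gm} starting within $\nu^{N_0}$ of $\Theta(\p^0)$ is global and converges exponentially to a $k$-spike solution $\Theta(\p(t))$. Moreover,
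\[
|p_i(t)-x_0|\le C\sqrt\nu,\qquad|p_i(t)-p_j(t)|\ge c\sqrt\nu\quad(i\ne j)\qquad\text{for all }t\ge C\e^{-2}\log\frac1\nu.
\]
\end{theorem}

We call a compact invariant set \emph{attracting} if there are $C,c>0$, possibly depending on $\e$, such that every solution starting at a small distance $\delta$ from the set is global and stays within $C\delta e^{-ct}$ of some solution on the set. Our main result is the following.

\begin{theorem}\label{th3}
Let $Z$ be a smooth vector field on a closed manifold $\M$ and let $\delta>0$. There is an integer $k=k(\M,Z,\delta)$ with the following property. Let $\Omega$, $D>0$, $\tau\geq0$ and an open disc $O\subset\Omega$ be arbitrary. For every small $\e$ there are a smooth precursor with
\[
\mu=1\ \text{ outside }O,\qquad\|\mu-1\|_{C^2(\overline\Omega)}\le\frac C{|\log\e|},
\]
a vector field $Z_\e$ on $\M$ with $\|Z_\e-Z\|_{C^1}<\delta$, and a $C^1$ embedding $\iota:\M\to\X$ such that:
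\begin{enumerate}
\item[(i)] every point of $\iota(\M)$ is a positive state $\Theta(\p)$ with $k$ spikes, all lying in $O$;
\item[(ii)] for every trajectory $x(\cdot)$ of $Z_\e$, the function $t\mapsto\iota(x(c_0\e^2\nu^2t))$ solves \eqref{gm}, where $c_0>0$ is independent of $\e$;
\item[(iii)] $\iota(\M)$ is attracting.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{pr4}
For all $\Omega,D,\tau,O$ and small $\e$ there is a precursor with the properties in Theorem \ref{th3} for which \eqref{gm} has an attracting, non-stationary periodic solution with three spikes.
\end{proposition}

\begin{remark}
By Theorem \ref{th3}, every structurally stable flow occurs up to orbital equivalence, and so does every $C^1$-robust phenomenon. Thus an open set of initial data can lead to a cluster moving on a hyperbolic strange attractor. The spikes move over distances of order $\nu^2$, which is far larger than their width $\e$.
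\end{remark}

\begin{remark}
The spike amplitudes are stable throughout, no spike is created or destroyed, and $\tau=0$ is allowed. The motion therefore differs from the Hopf oscillations which occur for large $\tau$ \cite{book}, and from the cycles of creation and destruction observed in heterogeneous media \cite{kkwg}. For constant $\mu$ the law \eqref{law} is exactly a gradient flow (Remark \ref{rm}), so the precursor is the cause.
\end{remark}

\begin{remark}
The realisation of vector fields in parabolic equations was developed by Pol\'a\v cik \cite{pol}. The closest result known to us is due to Vakulenko \cite{v}, who realised structurally stable dynamics in two-component systems by choosing external sources and diffusion coefficients. In Theorem \ref{th3} there are no sources, the only control is one almost constant coefficient, and the dynamics is that of a spike pattern far from equilibrium. Three general ideas are borrowed. The passage from an approximately invariant manifold to an invariant one is in the spirit of \cite{blz}. Hidden units producing ridge functions come from neural networks \cite{fn}. The reduction to polynomial fields by normal hyperbolicity is used, for example, in \cite{tl}.
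\end{remark}

The idea behind Theorem \ref{th3} is as follows. The force which the precursor exerts on a spike depends on the background $e_i$, and hence on the positions of the other spikes. The reaction on those spikes does not match it. The forces therefore have a curl of relative size $\nu$, which we compute in \eqref{curl}. Normally the gradient part hides this curl. We build clusters out of regular polygons on the verge of buckling, so that the gradient part degenerates in many directions and the curl governs the motion.

Section 2 collects preliminaries. Theorem \ref{th1} is proved in Section 3 (approximate solution) and Section 4 (stability and reduction). Section 5 contains the proof of Theorem \ref{th2}. In Section 6 we construct the degenerate clusters, and in Section 7 we prove Theorem \ref{th3} and Proposition \ref{pr4}. Section 8 discusses open questions, and Appendix A proves an auxiliary lemma. Unless stated otherwise, $C$ and $c$ are positive constants independent of $\e$ whose values may vary.

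\section{Preliminaries: Eigenvalue problem, phase space and invariant graphs}

The function $w$ and its derivatives are $O(e^{-|y|})$. The energy and Pohozaev identities give
\begin{equation}\label{poh}
\int w^3=\frac32m,\qquad\int|\nabla w|^2=\frac12m.
\end{equation}
For a constant $\mu>0$ define on $H^2(\R^2)$ the operator
\[
L_\mu\phi=\Delta\phi-\mu\phi+2\mu w_\mu\phi-\frac{2\mu^2}m\Big(\int w_\mu\phi\Big)w_\mu^2 .
\]
A dilation conjugates it to $\mu L_1$. We use the following result of Wei \cite[Theorem 1.4]{w}; see also \cite[Section 2]{wwy}.

\begin{lemma}\label{nlep}
There is $\lambda_*>0$ such that every nonzero eigenvalue of $L_1$ has real part at most $-\lambda_*$. The kernels of $L_1$ and of its adjoint are both spanned by $\partial_1w$ and $\partial_2w$.
\end{lemma}

Let $\theta=\sqrt{\mu_-}/2$ and $H^j_\theta=\{u:e^{\theta\sqrt{1+|y|^2}}u\in H^j(\R^2)\}$. For $\mu\in[\mu_-,\mu_+]$ the map
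\begin{equation}\label{border}
H^6_\theta\times\R^2\to H^4_\theta\times\R^2,\qquad(\phi,\zeta)\mapsto\Big(L_\mu\phi+\zeta\cdot\nabla w_\mu,\ \int\phi\nabla w_\mu\Big)
\end{equation}
is an isomorphism. Indeed, it is Fredholm of index zero because $\Delta-\mu$ is invertible on these spaces, and it is injective by Lemma \ref{nlep}.

We recall that $c\le G(x,x')\le C(1+|\log|x-x'||)$, and that $|\nabla_2G|\le C/|x-x'|$ for $x'$ in a compact subset of $\Omega$. The kernel $G_2$ of $2\pi(1-\Delta)^{-2}$ has the form
\begin{equation}\label{g2}
G_2(x,x')=E(|x-x'|^2)\,|x-x'|^2\log|x-x'|+R_2(x,x'),
\end{equation}
with $E$ entire and $R_2$ smooth in $\Omega\times\Omega$. This follows by differentiating the Green function of $\lambda-\Delta$ in $\lambda$.

\medskip

In the variables $(a,h)$, with $b=T[a]+h$, the system \eqref{gm} reads $(a,h)_t=\F(a,h)$, where
\[
\F_1=\e^2\Delta a-\mu a+\frac{a^2}b,\qquad\F_2=\frac1\tau(\Delta-1)h-T'[a]\F_1 .
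\]
Since $2a\Delta a=\Delta(a^2)-2|\nabla a|^2$, we have
\begin{equation}\label{tf}
T'[a]\F_1=\xi(1-\Delta)^{-1}\Big[\e^2a^2-2\e^2|\nabla a|^2-2\mu a^2+\frac{2a^3}b\Big]-\xi\e^2a^2 .
\end{equation}
Let $\Y=L^2(\Omega)\times L^2(\Omega)$, with the norm $\|a\|_0=\e^{-1}\|a\|_{L^2}$ on the first factor, and let $\mathcal D=\operatorname{diag}(1-\e^2\Delta,\tau^{-1}(1-\Delta))$. The following bounds are uniform in $\e$:
\begin{gather}
\|e^{-t\mathcal D}\|_{\Y\to\X}\le Ct^{-3/4}e^{-ct},\qquad
\|h\|_{L^\infty}\le C\|(0,h)\|_\X,\qquad
\|T'[a]\phi\|_{L^\infty}\le C\|a\|_1\|\phi\|_1,\label{b1}\\
\|\xi(1-\Delta)^{-1}f\|_{L^2}\le C\nu\e^{-2}\|f\|_{L^1}.\label{b2}
\end{gather}
For the bound on $T'$, use $\nu G\le C+C\nu\log^+(\e/|x-x'|)$ and the embedding $H^1\subset L^4$ in the variable $x/\e$. By \eqref{tf}--\eqref{b2}, $\F+\mathcal D$ is a smooth map into $\Y$ on the open subset of $\X$ where $\min b>0$. So \eqref{gm} defines a local semiflow which is smooth in the initial data \cite[Chapter 3]{h}. The advantage of the variable $h$ is the small factor $\nu$ in \eqref{b2}.

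\medskip

The next lemma is a version of Hadamard's graph transform (compare \cite{hps}). It is proved in Appendix A.

\begin{lemma}\label{graph}
Let $\mathcal B$ be a closed ball centred at $0$ in a Banach space $E$, and let $\Psi^t=(f,g)$ be a local semiflow on $\R^n\times E$. Assume that, for $0\le t\le2t_0$, the map $\Psi^t$ is defined and $C_0$-Lipschitz on $\R^n\times\mathcal B$. Assume that, for $t_0\le t\le2t_0$, it is a $C^1$ map of $\R^n\times\mathcal B$ into itself with
\[
\|\partial_qf-I\|\le\tfrac18,\qquad\|\partial_vf\|\le C_0,\qquad\|\partial_qg\|\le l,\qquad\|\partial_vg\|\le\tfrac14,\qquad C_0l\le\tfrac1{16}.
\]
Then there is a unique $2l$-Lipschitz map $\sigma:\R^n\to\mathcal B$ whose graph is invariant, and $\sigma$ is $C^1$. For each $(q,v)\in\R^n\times\mathcal B$ there is $q^*$ such that
\[
\|\Psi^t(q,v)-\Psi^t(q^*,\sigma(q^*))\|\le Ce^{-ct}\|v-\sigma(q)\|\qquad(t\ge0),
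\]
where $C$ and $c$ depend only on $C_0$ and $t_0$.
\end{lemma}

We say that a semiflow \emph{reduces} to a vector field on a compact set if there is a $C^1$ map with the properties (ii) and (iii) of Theorem \ref{th1}, with some positive constants in place of $\nu^{N_0}$, $C\e$, $C$ and $c$. Such a map sends an attracting set in the interior of the compact set to an attracting set.

\begin{lemma}\label{slow}
Let $F_0$ be smooth and let $S$ be symmetric with eigenvalues in a fixed compact subset of $(0,\infty)$. Consider the system
\[
\dot x=\kappa\big(F_0(x,y)+r_1(x,y)\big),\qquad\dot y=-Sy+r_2(x,y)
\]
in $\R^n\times\R^{n'}$, where $\kappa\to0^+$ and $r_1,r_2\to0$ in $C^1$ on compact sets. On any fixed closed ball in $\R^n$ it reduces, through a graph $y=\sigma(x)$ with $\sigma\to0$ in $C^1$, to a field $\kappa(F_0(x,0)+o(1))$, where $o(1)$ is in $C^1$.
\end{lemma}

\begin{proof}
Multiply $F_0+r_1$ and $r_2$ by a cut-off function of $x$ which equals one near the ball. Fix $t_0$ with $\|e^{-t_0S}\|\le\frac18$. By Gronwall's inequality, Lemma \ref{graph} applies with $l=o(1)$ and with the radius of $\mathcal B$ tending to zero slowly enough.
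\end{proof}

\section{Slow motion I: The approximate solution}

In Sections 3 and 4, $\p$ ranges over the larger set $Q'$ obtained from $Q$ by replacing $N$ with $N+1$ and $K$ with a compact neighbourhood of $K$ in $\Omega$. A function of $\p$ is $O_*(\e^j)$ if it and each of its $\p$-derivatives are bounded by $C\e^j\nu^{-C}$, where $C$ may depend on the order. We use this notation for numbers, and for functions of the inner variable $y=(x-p_i)/\e$, differentiated at fixed $y$. Functions of $x$ are instead differentiated in $\q=\p/\e$ at fixed $x$.

Let $\chi(y)=\chi_0(\nu^2|y|)$, where $\chi_0$ is smooth, $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on $[2,\infty)$. Put $B_\e=\{|y|\le2\nu^{-2}\}$. For $u=(u_1,\dots,u_k)\in(H^6_\theta)^k$ set
\[
a[u](x)=\sum_{i}(\chi u_i)\Big(\frac{x-p_i}\e\Big),\qquad b_i[u](y)=T[a[u]](p_i+\e y).
\]
By \eqref{green} and Taylor's formula,
\begin{equation}\label{bexp}
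\begin{split}
b_i[u](y)={}&\frac1m\int(1-\nu\log|y-z|)\chi^2u_i^2\,dz\\
&+\frac\nu m\sum_j\int\big(G_{ij}+\e y\cdot\nabla_1G_{ij}+\e z\cdot\nabla_2G_{ij}\big)\chi^2u_j^2\,dz+O_*(\e^2)
\end{split}
\end{equation}
in $C^4(B_\e)$. This is uniform on bounded sets of $u$, and it holds for the derivatives in $u$ too. Note that the singular part of the remainder is a convolution with a kernel independent of $\p$, so $y$-derivatives can be moved onto $\chi^2u_i^2\in C^4$. Since $\nu\log(1/\nu)\to0$, we have in particular $b_i[u]=m^{-1}\int u_i^2+o(1)$ in $C^4(B_\e)$.

\medskip

\emph{The profile of one spike.} For constants $\mu\in[\mu_-,\mu_+]$ and $|e|\le e_0$ consider
\begin{equation}\label{core}
\Delta\bar u-\mu\bar u+\frac{\chi\bar u^2}{\bar b}=0,\qquad\bar b(y)=e+\frac1m\int(1-\nu\log|y-z|)\chi^2\bar u^2\,dz .
\end{equation}
Near $w_\mu$ the left side is a smooth map from $H^6_\theta$ to $H^4_\theta$. As $\e\to0$ it converges, with all derivatives in $(\bar u,\mu,e)$, to
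\[
\Delta\bar u-\mu\bar u+\frac{\bar u^2}{e+m^{-1}\int\bar u^2}.
\]
This limit vanishes at $u_*=\mu b_*w_\mu$, because $b_*=\mu b_*^2+e$. For $e=0$ we have $u_*=w_\mu$, and the linearisation is $L_\mu$, which is invertible on radial functions. Hence, for small fixed $e_0$, the implicit function theorem gives a radial solution $\bar u(\mu,e)$ of \eqref{core}, which tends to $u_*$ with all derivatives in $(\mu,e)$. We define $s(\mu,e)=m^{-1}\int\chi^2\bar u^2$.

Let $\mathcal L$ be the linearisation of \eqref{core} at $\bar u$, and let $\mathbf n$ be a unit vector. By \eqref{border}, after decreasing $e_0$, each of the two problems
\begin{equation}\label{odd}
\mathcal L\phi+\zeta\cdot\nabla\bar u=\chi\,(\mathbf n\cdot y)\,\bar u,\qquad\qquad
\mathcal L\phi+\zeta\cdot\nabla\bar u=\chi\,(\mathbf n\cdot y)\,\bar u^2/\bar b^2
\end{equation}
has a unique solution $(\phi,\zeta)$ with $\int\phi\nabla w_\mu=0$. By equivariance under $O(2)$, the function $\phi$ is odd and $\zeta$ is a multiple of $\mathbf n$. We define $\alpha$ and $\beta$ by writing $\zeta=-2\alpha\mathbf n/\mu$ in the first problem and $\zeta=-2\beta\mathbf n$ in the second.

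The solutions converge with all derivatives in $(\mu,e)$. On odd functions the limit of $\mathcal L$ is $\Delta-\mu+2u_*/b_*$, which annihilates $\nabla u_*$. Multiplying the limit equations by $\mathbf n\cdot\nabla u_*$ gives
\[
\frac{2\alpha}\mu\to\frac{\frac12\int u_*^2}{\int(\partial_1u_*)^2}=\frac2\mu,\qquad
2\beta\to\frac{\frac13b_*^{-2}\int u_*^3}{\int(\partial_1u_*)^2}=\frac2{b_*}.
\]
Here we used $\int u_*^2=\mu b_*^2m$, $\int u_*^3=\frac32\mu^2b_*^3m$ and $\int(\partial_1u_*)^2=\frac14\mu^2b_*^2m$, which follow from \eqref{poh}. This proves \eqref{limits}.

\medskip

\emph{Several spikes.} On $Q'$ we have $\nu G_{ij}=O(\nu\log(1/\nu))$. So \eqref{mass} is a contraction and has a unique small solution, with $e_i=o(1)$ and $e_i=O_*(1)$. Put $\bar u_i=\bar u(\mu_i,e_i)$ and $\bar a=a[\bar u]$. Define $V^0=O_*(\e^2)$ by \eqref{law}. To account for the lag of the inhibitor, set
\[
h^1=-\tau(1-\Delta)^{-1}\big(V^0\cdot\nabla_\p T[\bar a]\big).
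\]

We need two bounds on $h^1$. First, write $h^1$ with the kernel $G_2$ and put $x=p_i+\e y$. By \eqref{g2}, the singular parts of $G_2$ and $\nabla_2G_2$ become convolution kernels independent of $\p$. Hence
\begin{equation}\label{h1a}
h^1(p_i+\e y)=O_*(\e^2)\quad\text{in }C^4(B_\e).
\end{equation}
Second, let $f(z;\p)$ be supported in $B_\e$ and be $O_*(\e^l)$ in $C^2$, and put $\mathcal G[f]=\int G(\cdot,p_j+\e z)f\,dz$. The bound on $\nabla_2G$ gives $|\nabla_\p\mathcal G[f]|\le C\e^l\nu^{-C}/(\e+|x-p_j|)$. A $\q$-derivative of $\mathcal G[f]$ has the same form as $\mathcal G[f]$, with $f$ replaced by a component of $\e\nabla_\p f$ or of $\e\nabla_\p f-\nabla_zf$. Therefore
\begin{equation}\label{gf}
\|\partial_\q^{r}\nabla_\p\mathcal G[f]\|_{L^2(\Omega)}\le C\e^l\nu^{-C}\qquad(r\le2).
\end{equation}
Since $T[\bar a]$ is a sum of such terms, we obtain
\begin{equation}\label{h1b}
\|\partial_\q^rh^1\|_{H^2(\Omega)}\le C\e^2\nu^{-C}\qquad(r\le2).
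\end{equation}

\begin{lemma}\label{inner}
There are $u\in(H^6_\theta)^k$ and $V\in\R^{2k}$, smooth in $\p$, with $u-\bar u=O_*(\e)$ and $V-V^0=O_*(\e^3)$, such that for each $i$
\begin{equation}\label{in}
\Delta u_i-\mu_iu_i-\chi\,(\mu(p_i+\e y)-\mu_i)u_i+\frac{\chi u_i^2}{b_i[u]+h^1(p_i+\e y)}+\frac{V_i}\e\cdot\nabla u_i=V^0\cdot\nabla_\p\bar u_i .
\end{equation}
\end{lemma}

\begin{proof}
We add the conditions $\int u_i\nabla w_{\mu_i}=0$ and regard $(u,V/\e)$ as the unknown. By \eqref{odd} and the definition of $V^0$, there are odd functions $\phi_i=O_*(1)$ which satisfy these conditions and
\[
\mathcal L\phi_i+\e^{-2}V_i^0\cdot\nabla\bar u_i=\chi\,(\nabla\mu(p_i)\cdot y)\,\bar u_i+\nu\chi\frac{\bar u_i^2}{\bar b_i^2}\sum_jS_j\nabla_1G_{ij}\cdot y .
\]
Insert $u=\bar u+\e\phi$ and $V=V^0$ into \eqref{in}, and use \eqref{bexp} and \eqref{h1a}. The terms of order one cancel by \eqref{core} and \eqref{mass}. The terms of order $\e$ cancel by the choice of $\phi_i$, since $\int\chi^2\bar u_j\phi_j=0$ and $\int z\chi^2\bar u_j^2=0$. So the error is $O_*(\e^2)$ in $H^4_\theta$.

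The linearisation at this point differs by $o(1)$ from the direct sum of the isomorphisms \eqref{border}, and the second derivatives in the unknown are bounded. The contraction principle gives a solution within $C\e^2\nu^{-C}$ of $(\bar u+\e\phi,V^0/\e)$. Differentiating in $\p$ the equation for the difference gives, by induction, the same bound for each $\p$-derivative.
\end{proof}

Our approximate solution is $\U=(a[u],h^1)$, moving with velocity $\dot\p=V$.

\begin{proposition}\label{res}
The error $r=\F(\U)-V\cdot\nabla_\p\U$ satisfies $\|r\|_\Y+\|\partial_\q r\|_\Y\le C\e^3\nu^{-C}$.
\end{proposition}

\begin{proof}
Write $a=a[u]$ and $r=(r_1,r_2)$. By \eqref{in}, near $p_i$ we have
\[
r_1=\chi\,\big(V^0\cdot\nabla_\p\bar u_i-V\cdot\nabla_\p u_i\big)+\text{terms supported in }\{\nu^{-2}\le|y|\le2\nu^{-2}\}.
\]
The first term is $O_*(\e^3)$ in $H^1$ by Lemma \ref{inner}. The other terms carry a factor $e^{-\theta/\nu^2}$, which is smaller than any power of $\e$. Away from the spikes $r_1=0$. Since $\partial_\q$ acts on profiles as $\e\nabla_\p-\nabla_y$, this proves the claim for $r_1$.

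By the definition of $h^1$,
\[
r_2=V^0\cdot\nabla_\p T[\bar a]-V\cdot\nabla_\p T[a]-T'[a]r_1-\e^{-1}V\cdot\partial_\q h^1 .
\]
The difference of the first two terms is estimated by \eqref{gf} and Lemma \ref{inner}, the third term by \eqref{b2}, and the last by \eqref{h1b}. The same applies to their $\q$-derivatives.
\end{proof}

\section{Slow motion II: Stability analysis and reduction to finite dimensions}

Define $\ell_\q:\X\to\R^{2k}$ and the operator $L(\q)$ by
\[
\ell_\q(\phi,\psi)_i=-\frac{\int\phi(p_i+\e y)\,\chi\nabla w_{\mu_i}\,dy}{\int(\partial_1w_{\mu_i})^2},\qquad L(\q)=\F'(\U)-(\partial_\q\U)\,\ell_\q .
\]
We have
\begin{equation}\label{du}
\partial_{q_i}\U=\big(-\chi\nabla w_{\mu_i},\,0\big)+o(1)\quad\text{in }\X .
\end{equation}
So the second term of $L(\q)$ moves the translation eigenvalues from $0$ to about $-1$.

\begin{lemma}\label{semi}
For small $\e$ and all $\p\in Q'$, we have $\|e^{tL(\q)}\|_{\X\to\X}\le Ce^{-ct}$.
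\end{lemma}

\begin{proof}
Let $\hat w_i(x)=(\chi w_{\mu_i})(\frac{x-p_i}\e)$, let $\langle\cdot,\cdot\rangle$ be the scalar product of $\|\cdot\|_0$, and put $\Pi_i\phi=-\ell_\q(\phi,0)_i\cdot\chi\nabla w_{\mu_i}$. Set
\[
\hat L\phi=\e^2\Delta\phi-\mu\phi+\sum_i\Big[2\mu_i\hat w_i\phi-\frac{2\mu_i^2}m\langle\hat w_i,\phi\rangle\hat w_i^2-\Pi_i\phi\Big].
\]
On the support of $\hat w_i$ we have $b=1/\mu_i+o(1)$ and $T'[a]\phi=\frac2m\langle\hat w_i,\phi\rangle+o(1)\|\phi\|_0$. By \eqref{tf} and \eqref{b2}, the derivative of $T'[a]\F_1$ at $\U$ has norm $O(\nu)$ from $\X$ to $L^2$. Hence $L(\q)$ differs from the triangular operator
\begin{equation}\label{tri}
(\phi,\psi)\mapsto\Big(\hat L\phi-\sum_i\mu_i^2\hat w_i^2\psi,\ \tau^{-1}(\Delta-1)\psi\Big)
\end{equation}
by an operator of norm $o(1)$ from $\X$ to $\Y$.

Fix $0<c_1<\min(1,\mu_-,\mu_-\lambda_*)$. The operator $\hat L$ is a uniformly bounded perturbation of the nonpositive self-adjoint operator $\e^2\Delta$. So $\|(\lambda-\hat L)^{-1}\|\le C/|\lambda|$ in the norm $\|\cdot\|_0$ for large $|\lambda|$ with $|\arg\lambda|\le3\pi/4$. We claim that the resolvent is also uniformly bounded on bounded subsets of $\{\re\lambda\ge-c_1\}$.

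Suppose not. Since $\hat L$ has compact resolvent, there are sequences $\e\to0$, $\p$, $\lambda\to\lambda_0$ and $\phi$ with $\|\phi\|_0=1$ and $\|(\hat L-\lambda)\phi\|_0\to0$. Then $\|\phi\|_1$ is bounded. Along a subsequence, $\mu_i$ converges, and $\phi(p_i+\e y)$ converges weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$ to some $\phi^i\in H^1(\R^2)$. The limit satisfies
\[
L_{\mu_i}\phi^i-\Pi\phi^i=\lambda_0\phi^i,
\]
where $\Pi$ is the orthogonal projection onto $\ker L_{\mu_i}$. Applying $\Pi$ gives $(1+\lambda_0)\Pi\phi^i=0$, so $\Pi\phi^i=0$. Lemma \ref{nlep} now gives $\phi^i=0$. Therefore the sum in $\hat L\phi$ tends to zero in $\|\cdot\|_0$. Testing the equation with $\phi$ gives $\mu_--c_1\le o(1)$, a contradiction.

The contour integral for the semigroup yields $\|e^{t\hat L}\phi\|_0\le Ce^{-c_1t}\|\phi\|_0$. Duhamel's formula on $0\le t\le1$ then gives
\[
\|e^{t\hat L}\phi\|_1\le Ce^{-ct}\min\big(\|\phi\|_1,\ t^{-1/2}\|\phi\|_0\big).
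\]
Together with \eqref{b1}, this shows that the semigroup of \eqref{tri} has norm at most $Ce^{-ct}$ on $\X$, and at most $Ct^{-3/4}e^{-ct}$ from $\Y$ to $\X$. By Duhamel's formula, these bounds survive a perturbation of norm $o(1)$ from $\X$ to $\Y$, with a smaller $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\mathcal R(\q,v)=\F(\U+v)-\F(\U)-\F'(\U)v$, and consider the system
\begin{equation}\label{mod}
\dot\q=V/\e+\ell_\q v,\qquad\dot v=L(\q)v+r+\mathcal R(\q,v).
\end{equation}
If $(\q,v)$ solves \eqref{mod}, then $\U(\q)+v$ solves \eqref{gm}. No orthogonality condition is imposed on $v$.

Since $G\ge c$, we have $T[a[u]]\ge c\nu$ in $\Omega$. By \eqref{b1}, $b\ge c\nu$ also at $\U+v$ when $\|v\|_\X\le\nu^2$. For such $v$,
\[
\|\mathcal R\|_\Y+\|\partial_\q\mathcal R\|_\Y\le\nu^{-C}\|v\|_\X^2,\qquad\|\partial_v\mathcal R\|_{\X\to\Y}\le\nu^{-C}\|v\|_\X .
\]
Further, $L(\q)=-\mathcal D+\mathcal K(\q)$, where $\|\mathcal K\|_{\X\to\Y}+\|\ell_\q\|\le C$ and $\|\partial_\q\mathcal K\|+\|\partial_\q\ell_\q\|\le\nu^{-C}$.

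We extend \eqref{mod} to all $\q\in\R^{2k}$. Take cut-off functions $\chi_1(\p),\chi_2(\p)\in[0,1]$ which are $O_*(1)$ and supported in the interior of $Q'$, such that $\chi_1=1$ on a $c\nu^N$-neighbourhood of $Q$ and $\chi_2=1$ on the support of $\chi_1$. Consider
\begin{equation}\label{mod2}
\dot\q=\chi_2\,(V/\e+\ell_\q v),\qquad\dot v=-\mathcal Dv-\lambda_1(1-\chi_1)v+\chi_2\,(\mathcal Kv+r+\mathcal R).
\end{equation}
The linear part $\tilde L(\q)$ of the second equation is either $L(\q)-\lambda_1(1-\chi_1)$ or $-\mathcal D-\lambda_1+\chi_2\mathcal K$. For a large constant $\lambda_1$ it satisfies the bound of Lemma \ref{semi} for every $\q$. Fix $t_0$ so that this bound is at most $\frac18$ for $t\ge t_0$.

Let $N_1$ be large, let $\e^3\nu^{-N_1}\le\rho\le\nu^{N_1}$, and let $\|v(0)\|_\X\le\rho$. We write \eqref{mod2} and its variational equation by Duhamel's formula for $\tilde L(\q(0))$, and use Proposition \ref{res} and the singular Gronwall inequality \cite[Section 7.1]{h}. On $[0,2t_0]$ this gives $\|v\|_\X\le C\rho$ and $|\q-\q(0)|\le C\rho+\e\nu^{-C}$. For the time-$t$ map $(f,g)$ it gives
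\begin{gather*}
\|g-e^{t\tilde L}v(0)\|_\X\le o(1)\rho+\e^3\nu^{-C},\qquad\|\partial_vg-e^{t\tilde L}\|=o(1),\\
\|\partial_\q f-I\|=o(1),\qquad\|\partial_vf\|\le C,\qquad\|\partial_\q g\|\le\nu^{-C}(\rho+\e^3).
\end{gather*}
The exponents $C$ do not depend on $N_1$. So for large $N_1$, Lemma \ref{graph} applies for every such $\rho$. By uniqueness the invariant graph $v=\sigma(\q)$ does not depend on $\rho$. The smallest choice of $\rho$ shows that
\[
\|\sigma\|_\X+\|\partial_\q\sigma\|_\X\le\e^3\nu^{-C}.
\]

Put $\Theta=\U+\sigma$ and $F=V+\e\,\ell_\q\sigma$. Then (i) and (ii) hold, and $\Theta$ is an immersion by \eqref{du}. Property (iii), with $N_0=N_1+1$, follows from Lemma \ref{graph} with the largest $\rho$, since $\|\partial_\q\U\|_\X\le C$. Finally $\e\nabla_\p=\partial_\q$, so $F-V=O(\e^3\nu^{-C})$ in $C^1(Q)$. Together with Lemma \ref{inner} this gives (iv).
\end{proof}

We also note that $\Theta$ is injective on any fixed small ball around a configuration of distinct points. Indeed, by (i), $\Theta(\p)=\Theta(\p')$ forces $|\p-\p'|=o(\e)$, and then \eqref{du} forces $\p=\p'$.

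\section{The reduced problem I: Formation of clusters}

\begin{proof}[Proof of Theorem \ref{th2}]
Take $N=k^2$. Let $K$ contain a neighbourhood of the $k$ trajectories and a small closed disc $B_0$ around $x_0$. By Theorem \ref{th1}(iii) it suffices to study $\dot\p=F(\p)$, which we do in the time $2\e^2t$.

While the mutual distances are bounded below, $\dot p_i=-\nabla\log\mu(p_i)+o(1)$. So after a fixed time all $p_i$ lie in a disc around $x_0$ much smaller than $B_0$, at mutual distances bounded below. We restart the clock there. Put
\begin{gather*}
d=\min_{i\ne j}|p_i-p_j|,\qquad\p^*=(x_0,\dots,x_0),\qquad Y=|\p-\p^*|+\nu/d,\\
\mathcal H(\p)=-\sum_{i<j}\log|p_i-p_j|,\qquad\mathcal E=\sum_i\log\frac{\mu(p_i)}{\mu(x_0)}+\nu\mathcal H\Big(\frac{\p-\p^*}{\sqrt\nu}\Big).
\end{gather*}
Note that $Y\ge c\sqrt\nu$, because $d\le2|\p-\p^*|$. By \eqref{limits}, $\beta(\mu_i,e_i)S_j=1+O(|p_i-p_j|)+o(1)$. So \eqref{law} gives
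\begin{equation}\label{grad}
\dot\p=-\nabla\mathcal E+o(Y)\qquad\text{on }Q\cap B_0^k .
\end{equation}

We claim that $|\nabla\mathcal H|\ge c/d$. Let $p_1$ belong to a closest pair and let $\Lambda=10k^2$. For some $0\le j\le k$ there is no point with $\Lambda^jd<|p_i-p_1|\le\Lambda^{j+1}d$. Let $I$ consist of the indices with $|p_i-p_1|\le\Lambda^jd$. In the sum $\sum_{i\in I}(p_i-p_1)\cdot\nabla_i\mathcal H$, each pair inside $I$ contributes $-1$, and each pair with one index in $I$ contributes at most $1/(\Lambda-1)$ in modulus. So the sum is at most $-\frac12$, and the claim follows.

By \eqref{grad} and the claim, $\frac d{dt}\mathcal H\le-c\nu/d^2+C/d$, which is negative when $d\le c'\nu$. Hence $\mathcal H\le\binom k2\log\frac1{c'\nu}$ at all times. Consequently $d\ge c\nu^{k(k-1)/2}\gg\nu^N$ as long as $\p\in B_0^k$.

Next, the cross term in $|\nabla\mathcal E|^2$ is
\[
-2\nu\sum_{i<j}\frac{(\nabla\log\mu(p_i)-\nabla\log\mu(p_j))\cdot(p_i-p_j)}{|p_i-p_j|^2}=O(\nu).
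\]
Since $x_0$ is nondegenerate, we get $cY^2-C\nu\le|\nabla\mathcal E|^2\le CY^2$. Also $\mathcal E\le CY^2$, because $-\log x\le1/x$. Thus \eqref{grad} gives
\[
\frac d{dt}\mathcal E\le-cY^2+C\nu\le-c\mathcal E+C\nu .
\]
With $z=(\p-\p^*)/\sqrt\nu$ we have $\mathcal E\ge\nu(c|z|^2+\mathcal H(z))$, and in particular $\mathcal E\ge c|\p-\p^*|^2-C\nu$. As $\mathcal E$ is small initially, $\p$ never leaves $B_0^k$, and so it never leaves $Q$. After a time $C\log(1/\nu)$ we have $\mathcal E\le C\nu$. This confines $z$ to a sublevel set of $c|z|^2+\mathcal H(z)$, which is a compact set of configurations of distinct points.
\end{proof}

\section{The reduced problem II: The study of the interaction matrix}

In this section we work with the kernel $-\log|x-x'|$. We identify $\R^2$ with $\C$, and real quadratic forms with symmetric matrices. For distinct points $P_1,\dots,P_k$ and displacements $z\in\C^k$ put
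\begin{gather*}
B(z)=-\sum_{i\ne j}\re\frac{z_iz_j}{(P_i-P_j)^2},\qquad g_i=-\sum_{j\ne i}\frac{P_i-P_j}{|P_i-P_j|^2},\\
\varphi_i(z)=\re\sum_{j\ne i}\frac{z_j}{P_i-P_j},\qquad\omega=\sum_i(g_i\cdot z_i)\wedge\varphi_i .
\end{gather*}
The dot denotes the real scalar product, so $\omega$ is a real antisymmetric bilinear form on $\C^k$. The form $B$ consists of the off-diagonal blocks of the Hessian of $\mathcal H$. A \emph{local form} is a sum $\Lambda=\sum_i\Lambda_i(z_i)$ of real quadratic forms. Local forms are what the Hessian of the precursor can supply.

Let $n\ge1$ and $d\ge2$. We call $(P,\Lambda)$ \emph{admissible} if:
\begin{enumerate}
\item[(a)] $J=\Lambda+B$ is nonnegative, and $\N=\ker J$ has dimension $2n$;
\item[(b)] every polynomial of degree at most $d$ on $\N$ is the restriction of a sum $\sum_iW_i(z_i)$ of polynomials of degree at most $d$.
\end{enumerate}
Condition (b) is an open condition on $\N$. It implies that every quadratic form on $\N$ is the restriction of a local form.

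\begin{proposition}\label{design}
For all $n\ge1$ and $d\ge2$ there is an admissible pair such that $\omega$ is nondegenerate on $\N$. For $n=1$ one can take $k=3$.
\end{proposition}

We begin with the fact that a large kernel can be restored after a perturbation.

\begin{lemma}\label{tune}
Let $J\ge0$ have kernel $\N$, and let $\mathcal Z$ be a linear space of quadratic forms whose restrictions give all quadratic forms on $\N$. For every symmetric $J'$ near $J$ there is $\Lambda'\in\mathcal Z$ such that $J'+\Lambda'\ge0$ and $\dim\ker(J'+\Lambda')=\dim\N$. As $J'\to J$, we have $\Lambda'\to0$ and $\ker(J'+\Lambda')\to\N$.
\end{lemma}

\begin{proof}
Near $J$ the block on $\N^\perp$ is positive definite. Its Schur complement is a quadratic form on $\N$ which depends smoothly on the matrix and vanishes at $J$. The derivative of this map at $J$ is the restriction to $\N$. By the implicit function theorem we can choose $\Lambda'$ so that the Schur complement vanishes.
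\end{proof}

Our building block is a small regular polygon with a single soft mode. This mode can be made to exert any prescribed forces on the spikes already present.

\begin{lemma}\label{poly}
Let $P_1,\dots,P_k,x_0$ be distinct and let $f$ be a real linear functional on $\C^k$. Put $M=2k+3$, $\varpi=e^{\mathrm i\pi/M}$ and $x_j'=x_0+\delta\varpi^j$ for $0\le j<2M$. Let $B'$ be the form $B$ of these $2M$ points. For small $\delta>0$ there are a vector $y^*\in\C^{2M}$ with $\re y_0^*\ne0$ and a local form $\Lambda'$ such that:
\begin{enumerate}
\item[(i)] $J'=\Lambda'+B'$ is nonnegative, $y^*\in\ker J'$, and $J'(y)\ge c\delta^{-2}|y|^2$ whenever $\re y_0=0$;
\item[(ii)] the coupling $\Gamma(z,y)=-\re\sum_{i,j}z_iy_j(x_j'-P_i)^{-2}$ satisfies $\Gamma(\cdot,y^*)\to f$ as $\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $\sum_iz_i(x-P_i)^{-2}=\sum_{l\ge0}\psi_l(z)(x-x_0)^l$. For $z\ne0$ this is a nonzero rational function whose numerator has degree less than $2k$. So the complex linear functionals $\psi_0,\dots,\psi_{2k}$ have no common zero except $z=0$. Hence $f=-\re\sum_{l\le2k}m_l\psi_l$ for some $m_l\in\C$. Define
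\[
y^*_j=\delta^{-2k-1}(-1)^j\varpi^j+\frac1{2M}\sum_{l=0}^{2k}m_l\delta^{-l}\varpi^{-jl}.
\]
Now $\sum_j(-1)^j\varpi^{j(l+1)}=0$ for $0\le l\le M-2=2k+1$. Therefore the moment $\sum_jy_j^*(\delta\varpi^j)^l$ equals $m_l$ for $l\le2k$, vanishes for $l=2k+1$, and is $O(\delta^{l-2k-1})$ for larger $l$. This proves (ii).

For (i), write $y_j=\varpi^j(\rho_j+\mathrm i\sigma_j)$ with $\rho_j,\sigma_j$ real. We have $(\varpi^i-\varpi^j)^2=-4\varpi^{i+j}\sin^2\frac{\pi(i-j)}{2M}$, and so
\[
\delta^2B'(y)=\rho\cdot\mathcal C\rho-\sigma\cdot\mathcal C\sigma,\qquad\mathcal C_{ij}=\frac1{4\sin^2\frac{\pi(i-j)}{2M}}\ \ (i\ne j),\qquad\mathcal C_{ii}=0 .
\]
The matrix $\mathcal C$ is circulant. Its eigenvalues are $\lambda_l=\lambda_0-\frac12l(2M-l)$ for $0\le l<2M$, by the identity
\[
\sum_{j=1}^{2M-1}\frac{\sin^2(\pi jl/2M)}{\sin^2(\pi j/2M)}=\sum_{j=1}^{2M-1}\Big|\sum_{r=0}^{l-1}\varpi^{jr}\Big|^2=2Ml-l^2 .
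\]
The smallest eigenvalue $\lambda_M$ is simple, with eigenvector $((-1)^j)$. So the form
\[
\delta^2B'-\lambda_M|\rho|^2+(\lambda_0+1)|\sigma|^2,
\]
which does not depend on $\delta$, is nonnegative, and its kernel is spanned by $y^0=((-1)^j\varpi^j)$.

We have $\delta^{2k+1}y^*\to y^0$, and every $y_j^0$ is nonzero. So we can add a local form of size $o(1)$ which makes $y^*$ an exact null vector. The other eigenvalues stay bounded below by a positive constant, and $\re y_0^0=1$. Dividing by $\delta^2$ gives (i).
\end{proof}

By a \emph{marked coordinate} we mean a nonzero real multiple of one of the functionals $\re z_i$.

\begin{lemma}\label{synth}
Let $\mathsf A$ be any real symmetric $r\times r$ matrix. There are a configuration, a local form $\Lambda$, and marked coordinates $\zeta=(\zeta_1,\dots,\zeta_r)$ of different points, such that $J=\Lambda+B$ is positive definite on $\ker\zeta$, and the quadratic form
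\[
u\mapsto\min\{J(z):\zeta(z)=u\}
\]
is as close to $\mathsf A$ as we please.
\end{lemma}

\begin{proof}
For $r=1$ take one point, with $\zeta_1=\re z_1$ and $\Lambda=\mathsf A_{11}(\re z_1)^2+(\operatorname{Im}z_1)^2$.

Suppose that $J$ and $\zeta_1,\dots,\zeta_{r-1}$ have been found for the upper left block of $\mathsf A$. Add the polygon of Lemma \ref{poly} with $f=\sum_{l<r}\mathsf A_{lr}\zeta_l$. Put $\zeta_r=\re y_0/\re y_0^*$, and give the polygon the local form $\Lambda'+\mathsf A_{rr}\zeta_r^2$. Write $y=u_ry^*+\tilde y$ with $\re\tilde y_0=0$. The total form is
\[
J(z)+2u_r\Gamma(z,y^*)+\mathsf A_{rr}u_r^2+\big[\,2\Gamma(z,\tilde y)+J'(\tilde y)\,\big].
\]
Since $\Gamma$ is bounded as $\delta\to0$, the minimum of the bracket over $\tilde y$ is $O(\delta^2|z|^2)$. After this minimisation the form therefore converges to
\[
J(z)+2u_r\sum_{l<r}\mathsf A_{lr}\zeta_l(z)+\mathsf A_{rr}u_r^2 .
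\]
Positive definiteness is an open condition and Schur complements are continuous. So the claim holds for $r$ when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{design}]
\emph{Step 1: an admissible pair.} Choose linear forms $\ell_1,\dots,\ell_r$ on $\R^{2n}$, the first $2n$ being the coordinates, whose $j$th powers span the homogeneous polynomials of degree $j$ for each $j\le d$. On $\R^r$ let
\[
\mathsf A(u)=\sum_{l>2n}\big(u_l-\ell_l(u_1,\dots,u_{2n})\big)^2 .
\]
The kernel of $\mathsf A$ is a copy of $\R^{2n}$ on which $u_l=\ell_l$. In particular, the diagonal forms restrict to all quadratic forms on it.

Lemma \ref{synth} gives a configuration whose minimised form $\mathsf A'$ is close to $\mathsf A$. By Lemma \ref{tune}, there are small numbers $t_l$ such that $\mathsf A'+\sum t_lu_l^2$ is nonnegative, with a $2n$-dimensional kernel close to $\ker\mathsf A$. Add the local form $\sum t_l\zeta_l^2$ to $J$. Then $J\ge0$, and $\zeta$ maps $\ker J$ isomorphically onto that kernel. The powers of the $\zeta_l$ still span. So (a) and (b) hold.

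\emph{Step 2: adding stiff spikes.} Take any admissible pair and add points $x_a$ with local forms $\lambda|z_a|^2$, where $\lambda\to\infty$. The new displacements couple to the old ones through $2\sum_az_a\cdot\nabla\varphi(x_a;z)$, where
\[
\varphi(x;z)=\re\sum_j\frac{z_j}{x-P_j}
\]
and the sum is over the old points. Minimising over the new displacements changes $J$ by $O(1/\lambda)$. By Lemma \ref{tune}, a small change of the old local form makes the enlarged pair admissible. Its kernel tends to $\N\times\{0\}$, and on this kernel
\begin{equation}\label{probe}
\lambda z_a=-\nabla\varphi(x_a;z)+o(|z|),\qquad\varphi_a=\varphi(x_a;z)+o(|z|).
\end{equation}
The restriction of the new form $\omega$ to the kernel tends to
\begin{equation}\label{load}
\sum_{i\text{ old}}\big((g_i+g_i')\cdot z_i\big)\wedge\varphi_i,\qquad g_i'=\sum_a\frac{x_a-P_i}{|x_a-P_i|^2}.
\end{equation}

\emph{Step 3: making $\omega$ nondegenerate.} Start from the pair of Step 1. We claim that there are distinct new points $x_1,\dots,x_n$ and unit vectors $\mathbf n_a$ such that the $2n$ functionals $\varphi(x_a;\cdot)$ and $\mathbf n_a\cdot\nabla\varphi(x_a;\cdot)$ are independent on $\N$.

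Suppose that fewer than $n$ points have been chosen. The common kernel of their functionals contains independent vectors $z,z'$. The harmonic functions $\varphi=\varphi(\cdot;z)$ and $\varphi'=\varphi(\cdot;z')$ are linearly independent, as their poles show. By analyticity, $\varphi\nabla\varphi'-\varphi'\nabla\varphi$ does not vanish on any open set. We take as next point one where it is nonzero, and as next vector its direction. This proves the claim.

Add stiff spikes at $x_1,\dots,x_n$. By \eqref{probe}, for large $\lambda$ the functionals $\mathbf n_a\cdot z_a$ and $\varphi_a$ are independent on the new kernel. Fix this enlarged pair and apply Step 2 to it, with new points $x_a+\varrho\,\mathbf n_a$. In \eqref{load} we then have $g'=\mathbf n_a/\varrho+O(1)$ at $x_a$, and $g'=O(1)$ at all other points. So the form \eqref{load} equals
\[
\frac1\varrho\sum_{a=1}^n(\mathbf n_a\cdot z_a)\wedge\varphi_a+O(1),
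\]
which is nondegenerate for small $\varrho$. Fixing $\varrho$ and taking the last stiffness large proves the first assertion.

\emph{Step 4: three spikes.} Let $P_1=0$, $P_2=1$ and $\Lambda=|z_1|^2+|z_2|^2$. Then $J=|z_1-\bar z_2|^2$. So $z_1=x+\mathrm iy$ is a coordinate on $\N$, and the pair is admissible for $n=1$ and every $d$. On $\N$ we have $\varphi_1=-x$ and $\varphi_2=x$. Add one stiff spike at $\frac12+\mathrm i$. Then $g_1+g_1'$ and $g_2+g_2'$ both have imaginary part $\frac45$, and \eqref{load} equals $\frac85\,x\wedge y\ne0$.
\end{proof}

\section{The reduced problem III: Clusters with prescribed dynamics}

We take $\mu=1+\nu U$ and write $U_i=U(p_i)$. Let $\gamma=s\alpha/(\mu\beta)$, $\gamma_i=\gamma(\mu_i,e_i)$ and $M_i=S_i/\beta(\mu_i,e_i)$. Then \eqref{law} becomes
\begin{equation}\label{force}
M_iV_i^0=-2\e^2\nu f_i,\qquad f_i=\gamma_i\nabla U(p_i)+S_i\sum_jS_j\nabla_1G_{ij}.
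\end{equation}
The following identity is the source of all non-gradient behaviour.

\begin{lemma}\label{lcurl}
The one-form $\vartheta=\sum_if_i\cdot dp_i$ satisfies
\begin{equation}\label{curl}
d\vartheta=\sum_i(\partial_\mu s-\partial_e\gamma)(\mu_i,e_i)\;dU_i\wedge de_i .
\end{equation}
Moreover, $(\partial_\mu s-\partial_e\gamma)(\mu,e)\to2$ as $\e\to0$ and $(\mu,e)\to(1,0)$.
\end{lemma}

\begin{proof}
By the symmetry of $G$ and $R$ we have $\vartheta=\sum_i\gamma_i\,dU_i+\frac12\sum_{i,j}S_iS_j\,dG_{ij}$. Hence
\[
d\vartheta=\sum_id\gamma_i\wedge dU_i+\sum_{i,j}S_j\,dS_i\wedge dG_{ij}.
\]
By \eqref{mass}, $\sum_jS_j\,dG_{ij}=\nu^{-1}de_i-\sum_jG_{ij}\,dS_j$. Also $\sum_{i,j}G_{ij}\,dS_i\wedge dS_j=0$. So the second sum equals $\nu^{-1}\sum_idS_i\wedge de_i=\sum_i\partial_\mu s\;dU_i\wedge de_i$. The first sum equals $\sum_i\partial_e\gamma\;de_i\wedge dU_i$. This proves \eqref{curl}.

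By \eqref{limits}, $s\to\mu b_*^2=b_*-e$ and $\gamma\to b_*^3$. At $(1,0)$ we have $b_*=1$ and $\partial_\mu b_*=\partial_eb_*=-1$. So the limit is $-1+3=2$.
\end{proof}

\begin{remark}\label{rm}
If $\mu\equiv1$, then $\vartheta=d\big(\frac12\sum S_iS_jG_{ij}\big)-\nu^{-1}\sum e_i\,dS_i$. This form is exact, since $S_i=s(1,e_i)$. So $V^0$ is a gradient field for the metric $\sum M_i|dp_i|^2$.
\end{remark}

\begin{proposition}\label{normal}
Let $n\ge1$ and $d\ge2$, and let $k$ be the number of points in Proposition \ref{design}. For all $\Omega,\tau$ and $O$ there is an invertible antisymmetric $2n\times2n$ matrix $\mathcal A$ with the following property. Let $\Phi$ be a polynomial of degree at most $d$ on $\R^{2n}$, and fix a closed ball in $\R^{2n}$. For small $\e$ there is a precursor as in Theorem \ref{th3} for which \eqref{gm} reduces on this ball to
\begin{equation}\label{nf}
\dot v=-2\e^2\nu^2\big(\mathcal Av+\nabla\Phi(v)+o(1)\big),
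\end{equation}
where $o(1)$ is in $C^1$. The reducing map is an embedding, and its values are states $\Theta(\p)$ with $\p\in O^k$.
\end{proposition}

\begin{proof}
\emph{Step 1: placing the cluster.} Shrink the configuration of Proposition \ref{design} by a factor $\rho$ and put it near the centre of $O$. At this configuration let
\[
B_G=\operatorname{Hess}\Big(\frac12\sum_{i,j}G_{ij}\Big),\qquad g_i^G=\sum_j\nabla_1G_{ij},\qquad\omega_G=\sum_i(g_i^G\cdot dp_i)\wedge d\Big(\sum_jG_{ij}\Big).
\]
By \eqref{green}, as $\rho\to0$, the off-diagonal blocks of $\rho^2B_G$ tend to $B$. Also $\rho^2\omega_G\to\omega$, since $(g_i\cdot z_i)\wedge(g_i\cdot z_i)=0$. By Lemma \ref{tune} we can fix $\rho$ and a local form $\Lambda$ such that $J=\Lambda+B_G$ is nonnegative, its kernel $\N$ has dimension $2n$ and property (b), and $\omega_G$ is nondegenerate on $\N$. We call this fixed configuration $P$.

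\emph{Step 2: the coarse part of the precursor.} Using fixed cut-off functions, choose $U_0\in C_c^\infty(O)$ with
\[
U_0(P_i+x)=\mathbf a_i\cdot x+\tfrac12\,x\cdot\Lambda_i^\e x\qquad\text{for small }|x|.
\]
The bounded parameters $\mathbf a_i$ and $\Lambda_i^\e$ will be chosen presently. Let $f^0$ be the field \eqref{force} for $U=U_0$. Near $P$, the quantities $e_i,S_i,\gamma_i,M_i$ tend to $0,1,1,1$, and their first and second $\p$-derivatives are $O(\nu)$. At $\p=P$ we have $\mu_i=1$, so their values there do not depend on $\mathbf a_i$ or $\Lambda_i^\e$. Hence we can choose $\mathbf a_i$ so that $f^0(P)=0$, and then $\mathbf a_i\to-g_i^G$.

The Jacobian $Df^0(P)$ is the sum of the local form with blocks $\gamma_i\Lambda_i^\e$ and a matrix which does not depend on $\Lambda^\e$ and tends to $B_G$. By Lemma \ref{tune} we can choose $\Lambda^\e\to\Lambda$ so that the symmetric part $J_\e$ of $Df^0(P)$ is nonnegative, with a $2n$-dimensional kernel $\N_\e\to\N$.

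The antisymmetric part is determined by $d\vartheta$. At $P$ we have
\[
dU_i=-g_i^G\cdot dp_i+o(1),\qquad de_i=\nu\Big(d\sum_jG_{ij}+o(1)\Big).
\]
So Lemma \ref{lcurl} gives $d\vartheta=-2\nu\,\omega_G+o(\nu)$. Therefore
\[
Df^0(P)=J_\e+\nu\mathcal A_0+o(\nu),
\]
where $\mathcal A_0$ is a fixed nonzero multiple of the matrix of $\omega_G$. Let $E$ and $E'$ be matrices whose columns are orthonormal bases of $\N$ and $\N^\perp$. Then $\mathcal A=E^T\mathcal A_0E$ is antisymmetric and invertible.

\emph{Step 3: the fine part of the precursor.} By (b) there are $W_i\in C_c^\infty(\R^2)$ such that $W(z)=\sum_iW_i(z_i)$ satisfies $W(Ev)=\Phi(v)$ near the given ball. With $\eta=\nu^2$ set
\[
\mu(x)=1+\nu U_0(x)+\nu^2\eta^2\sum_iW_i\Big(\frac{x-P_i}\eta\Big).
\]
This precursor is tame, equals $1$ outside $O$, and satisfies $\|\mu-1\|_{C^2}\le C\nu$. We apply Theorem \ref{th1} and put $\p=P+\eta z$.

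The last term of $\mu$ changes $\nabla U(p_i)$ by $\nu\eta\nabla W_i(z_i)$. It changes $S_i,\gamma_i,M_i$ by $O(\nu^2\eta^2)$ in $C^1$ with respect to $z$. The field $f^0$ is bounded in $C^2$ near $P$, and $\eta=o(\nu)$. Hence, in $C^1$ on compact sets of $z$,
\[
\eta^{-1}f(P+\eta z)=J_\e z+\nu\big(\mathcal A_0z+\nabla W(z)\big)+o(\nu),\qquad M_i(P+\eta z)=M_i(P)+o(\nu).
\]
After this rescaling, the error in Theorem \ref{th1}(iv) is $O(\e\nu^{-C})=o(\nu)$. Let $\mathsf M$ be the diagonal matrix of the $M_i(P)$, so that $\mathsf M\to I$. In the time $2\e^2\nu t$, the exact reduced equation $\dot\p=F(\p)$ reads
\[
\mathsf M\dot z=-J_\e z-\nu\big(\mathcal A_0z+\nabla W(z)\big)+o(\nu).
\]

\emph{Step 4: elimination of the stiff directions.} Choose $\mathsf M$-orthonormal bases $E_\e\to E$ of $\N_\e$ and $E_\e'\to E'$ of its $\mathsf M$-orthogonal complement. Write $z=E_\e v+E'_\e y$. Since $J_\e E_\e=0$, we get
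\[
\dot v=-\nu\Big(E^T(\mathcal A_0+\nabla W)(Ev+E'y)+o(1)\Big),\qquad\dot y=-(E_\e'^{\,T}J_\e E'_\e)\,y+O(\nu),
\]
with errors in $C^1$. The matrix in the second equation tends to a positive definite matrix. Lemma \ref{slow} with $\kappa=\nu$ gives \eqref{nf}. The reducing map is an embedding because $\Theta$ is an injective immersion near $P$.
\end{proof}

For the last step we use the persistence theorem for normally hyperbolic manifolds \cite{f}, \cite[Theorem 4.1]{hps}. Let a smooth vector field on $\R^n$ have a closed invariant submanifold whose normal directions are contracted exponentially, and more strongly than any tangent direction. Then every $C^1$-close field has a $C^1$-close invariant $C^1$ submanifold, which is attracting in the sense of Section 1.

\begin{proof}[Proof of Theorem \ref{th3}]
Embed $\M$ in some $\R^n$, and let $\pi$ be the projection of a tubular neighbourhood onto $\M$. Extend $Z$ smoothly to $\R^n$ and subtract $\lambda(x-\pi(x))$ near $\M$. For large $\lambda$ the persistence theorem applies. Fix a closed ball $B_1$ whose interior contains $\M$. By the Weierstrass theorem there are a polynomial field $Z_1$ and $\delta_1>0$ with the following property: every field within $\delta_1$ of $Z_1$ in $C^1(B_1)$ has an attracting invariant manifold which $\pi$ maps diffeomorphically onto $\M$, and the induced field on $\M$ is within $\delta$ of $Z$ in $C^1$.

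Let $d=\max(2,2\deg Z_1)$, and take $k$ and $\mathcal A$ from Proposition \ref{normal}. The number $k$ depends only on $n$ and $d$. In suitable orthonormal coordinates $v=(x,y)\in\R^n\times\R^n$ we have $\mathcal Av=(\mathsf Ly,-\mathsf Lx)$, where $\mathsf L$ is a positive diagonal matrix. For a small constant $\kappa>0$ put
\[
Z_2=-(2\mathsf L)^{-1}Z_1,\qquad\Phi(x,y)=x\cdot\mathsf Ly+\tfrac12\,|y-\kappa Z_2(x)|^2 .
\]
Write $y=\kappa Z_2(x)+\kappa^{3/2}\tilde y$. Then $\dot v=-\mathcal Av-\nabla\Phi(v)$ becomes
\begin{align*}
\dot x&=-2\mathsf Ly+\kappa^{5/2}DZ_2^T\tilde y=\kappa\big(Z_1(x)+O(\kappa^{1/2})\big),\\
\dot{\tilde y}&=-\tilde y-\kappa^{-1/2}DZ_2\,\dot x=-\tilde y+O(\kappa^{1/2}),
\end{align*}
with errors in $C^1$ on compact sets. By Lemma \ref{slow} we can fix $\kappa$ so small that this system, and every sufficiently $C^1$-small perturbation of it, reduces on $B_1$ to $\kappa$ times a field within $\delta_1$ of $Z_1$.

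Now apply Proposition \ref{normal} with this $\Phi$ and a large ball. For small $\e$, the equation \eqref{nf} in the time $2\e^2\nu^2t$ is such a perturbation. Composing the reductions gives $\iota$ and $Z_\e$, with $c_0=2\kappa$, and shows that $\iota(\M)$ is attracting.

It remains to check positivity. We know that $b\ge c\nu$ on $\iota(\M)$. Solutions on $\iota(\M)$ are bounded for all real times, so
\[
a(t)=\int_{-\infty}^te^{(t-t')(\e^2\Delta-\mu)}\,\frac{a^2}b(t')\,dt'>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr4}]
Apply Proposition \ref{normal} with $n=1$, $d=4$, $k=3$ and $\Phi(v)=(|v|^2-1)^2$. The matrix $\mathcal A$ is a nonzero multiple of the rotation by a right angle. So the unit circle is a hyperbolic attracting periodic orbit of $\dot v=-\mathcal Av-\nabla\Phi(v)$, and it persists for \eqref{nf}. Positivity follows as above.
\end{proof}

\section{Discussion}

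We have proved the law of motion for any number of spikes, and we have shown that a fixed nondegenerate minimum of the precursor gathers them into a permanent cluster. We have also shown that the long-time behaviour of a stable cluster can be any finite-dimensional dynamics, up to a small perturbation. In particular, \eqref{gm} has in general no strict Lyapunov function, even for $\tau=0$, for an almost constant precursor, and on states whose spike amplitudes are stable. In biological terms, a weak prepattern can encode a clock or an irregular signal as well as a set of positions.

Some questions remain open. We have kept $D$ fixed. In the regime $D\to0$ of \cite{wwy} the inhibitor is exponentially small away from the cluster, and Section 4 would need weighted norms. The precursor in Theorem \ref{th3} depends on $\e$, and the motion takes place on the scale $|\log\e|^{-2}$. We do not know whether a single precursor can produce chaos for all small $\e$, or whether the motion can have an amplitude of order one. Finally, our construction uses very many spikes, and it would be interesting to find the smallest number which allows chaos.

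\section{Appendix A: Proof of Lemma \ref{graph}}

Fix $t\in[t_0,2t_0]$. The $2l$-Lipschitz maps $\sigma:\R^n\to\mathcal B$ form a complete metric space in the supremum norm. For such $\sigma$, the map $f_\sigma(q)=f(q,\sigma(q))$ differs from the identity by a map with Lipschitz constant at most $\frac18+2C_0l\le\frac14$. So $f_\sigma$ is bijective and its inverse is $\frac43$-Lipschitz. Hence $\Psi^t$ maps the graph of $\sigma$ onto the graph of a map $\Gamma_t\sigma$, whose Lipschitz constant is at most $\frac43(l+\frac l2)=2l$. Comparing the images of $(q,v)$ and $(q,\sigma(q))$ gives
\begin{equation}\label{vert}
\|g(q,v)-(\Gamma_t\sigma)(f(q,v))\|\le\big(\tfrac14+2C_0l\big)\|v-\sigma(q)\|\le\tfrac38\|v-\sigma(q)\| .
\end{equation}
So $\Gamma_t$ is a contraction. The maps $\Gamma_t$, $t_0\le t\le2t_0$, commute, and therefore have a common fixed point $\sigma$. Its graph is also invariant under $\Psi^t$ for $t\le t_0$, because $\Psi^t\Psi^{t_0}=\Psi^{t+t_0}$.

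Now take $t=t_0$. The maps $\sigma_j=\Gamma_{t_0}^j(0)$ are $C^1$, and their derivatives are transformed by
\[
S\mapsto(\partial_qg+\partial_vg\,S)(\partial_qf+\partial_vf\,S)^{-1}.
\]
On $\{\|S\|\le2l\}$ this is a contraction with factor $\frac38\cdot\frac43=\frac12$. So, up to an error $4l\cdot2^{-r}$, the derivative $D\sigma_j(q)$ is determined by $D\Psi^{t_0}$ at the first $r$ preimages of $(q,\sigma_j(q))$ on the graphs of $\sigma_{j-1},\dots,\sigma_{j-r}$. These preimages converge locally uniformly as $j\to\infty$. Hence $D\sigma_j$ converges locally uniformly, and $\sigma$ is $C^1$.

Finally, let $(q_j,v_j)=\Psi^{jt_0}(q,v)$ and $\delta=\|v-\sigma(q)\|$. By \eqref{vert},
\[
\|v_j-\sigma(q_j)\|\le(\tfrac38)^j\delta,\qquad|q_{j+1}-f_\sigma(q_j)|\le C_0(\tfrac38)^j\delta .
\]
Since $\frac38\cdot\frac43<1$, the limit $q^*=\lim_jf_\sigma^{-j}(q_j)$ exists, and $|q_j-f_\sigma^j(q^*)|\le C(\frac38)^j\delta$. The Lipschitz bound on $\Psi^t$ covers the intermediate times. \qed

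\end{document}
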